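\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\cA{\mathscr A}\newcommand\cF{\mathscr F}\newcommand\cH{\mathscr H}
\newcommand\cI{\mathscr I}\newcommand\cJ{\mathscr J}\newcommand\cL{\mathscr L}
\newcommand\cM{\mathscr M}\newcommand\cN{\mathscr N}\newcommand\cR{\mathscr R}
\newcommand\cT{\mathscr T}\newcommand\cU{\mathscr U}\newcommand\cV{\mathscr V}
\newcommand\fX{\mathfrak X}\newcommand\frh{\mathfrak h}
\newcommand\BE{\mathbb E}\newcommand\BR{\mathbb R}\newcommand\BZ{\mathbb Z}
\newcommand\e{\mathrm e}\newcommand\wrt{\,\mathrm d}
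\newcommand\ga{\gamma}\newcommand\de{\delta}\newcommand\vep{\varepsilon}
\newcommand\la{\lambda}\newcommand\si{\sigma}
\newcommand\opn[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The heat Hardy space on nondoubling manifolds]{The heat Hardy space on nondoubling manifolds: nonexistence of singular integral characterisations and sharp inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hardy space $H^1_{\cH}(M)$ defined by the heat maximal operator on a complete Riemannian manifold $M$ with Ricci curvature bounded from below.

Our first main result is that $H^1_{\cH}(M)$ has no finite cotype whenever the heat semigroup is not bounded analytic on $L^1(M)$, and in particular whenever $M$ has spectral gap. Thus no system of singular integrals and no square function can characterise it.

Our second main result determines when the weighted heat Hardy space $H^1_{\cH,c}(M)$ is contained in the Hardy type space $\fX^\ga(M)$. This happens exactly for $\ga<2c$ on Cartan--Hadamard manifolds of pinched negative curvature and on Damek--Ricci spaces, and exactly for $\ga<c$ on symmetric spaces of higher rank. This answers a question of Martini, Meda, Vallarino and Veronelli. Moreover, on every manifold with bounded geometry and spectral gap the Riesz transform is unbounded from $H^1_{\cH}(M)$ to $L^1(M)$.
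\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that, on a large class of nondoubling manifolds, the Fefferman--Stein theory of the heat maximal function cannot be repaired by any change of singular integrals or square functions. We also find the sharp inequalities that remain true on the main examples.

Let $M$ be a complete connected noncompact Riemannian manifold. Write $\cL=-\Delta$ for the nonnegative Laplace--Beltrami operator, $\cH_t=\e^{-t\cL}$ for the heat semigroup and $\cR=\nabla\cL^{-1/2}$ for the Riesz transform. For real $c$ set
\[
\cH_*^cf=\sup_{t>0}\,\langle t\rangle^c\,|\cH_tf|,\qquad \langle t\rangle=\max\{1,t\}.
\]
We are concerned with the following spaces:
\begin{enumerate}
\item the \emph{weighted heat Hardy spaces} $H^1_{\cH,c}(M)=\{f\in L^1(M):\cH_*^cf\in L^1(M)\}$, where the index $c$ is omitted if it is $0$;
\item the \emph{Riesz--Hardy space} $H^1_{\cR}(M)=\{f\in L^1(M):|\cR f|\in L^1(M)\}$;
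\item the spaces $\fX^\ga(M)=\cU^\ga[\frh^1(M)]$, $\ga>0$, of \cite{MaMV}, where $\cU=\cL(\cI+\cL)^{-1}$ and $\frh^1(M)$ is the local Hardy space of Goldberg type.
\end{enumerate}
On $\BR^n$, the space $H^1_{\cH}$ is characterised both by the Riesz transforms and by square functions \cite{FS}. The square function characterisation persists on doubling manifolds with Gaussian heat kernel bounds \cite{HLMMY,SoY}. An analogue for the Poisson semigroup on certain nondoubling manifolds with ends, in which the cones are suitably modified, was recently obtained in \cite{CLY}. It is also known now that $\cR$ is of weak type $(1,1)$ on every complete manifold \cite{CJLL}. One may therefore hope that some part of the Euclidean theory survives without doubling, once the right operators are found.

Denote by $\cM$ the class of manifolds with positive injectivity radius, Ricci curvature bounded from below and spectral gap; the last condition means that the bottom $b$ of the $L^2$ spectrum of $\cL$ is positive. Martini, Meda, Vallarino and Veronelli \cite{MMVV}, following work of Anker \cite{A} on symmetric spaces and of Celotto and Meda \cite{CM} on graphs, proved that $H^1_{\cR}(M)=\fX^{1/2}(M)$ for $M$ in $\cM$. On a Damek--Ricci space $S$ they showed that $H^1_{\cR}(S)\not\subseteq H^1_{\cH}(S)$ and that
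\begin{equation}\label{f: known}
H^1_{\cH,\ga+\vep}(S)\subseteq\fX^\ga(S)\subseteq H^1_{\cH,(\ga-1)/2-\vep}(S)\qquad\forall\ga,\vep>0.
\end{equation}
The second inclusion is sharp, and the first holds throughout $\cM$. These results leave open whether other operators characterise $H^1_{\cH}(M)$, whether $H^1_{\cH}(M)\subseteq H^1_{\cR}(M)$, and whether the first inclusion in \eqref{f: known} is sharp. The last question is asked in \cite[Remark 4.6]{MMVV}. We answer all three.

Our first main result, Theorem~\ref{t: cotype}, applies to any manifold with Ricci curvature bounded from below whose heat semigroup is not bounded analytic on $L^1(M)$. This includes all of $\cM$. It says that $H^1_{\cH}(M)$ contains the spaces $\ell^\infty_N$ uniformly. Consequently there is \emph{no} linear operator $\cT$, with values in any Hilbert space, such that
\[
\|\cH_*f\|_1\asymp\|f\|_1+\|\cT f\|_1 .
\]
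This excludes at once Riesz transforms of all orders, spectral multipliers, Littlewood--Paley functions and area integrals over arbitrary regions (Corollary~\ref{c: nogo}).

Our second main result (Theorems~\ref{t: necessary}, \ref{t: higher} and~\ref{t: sharp}) is that
\[
H^1_{\cH,c}(M)\subseteq\fX^\ga(M)\iff
\begin{cases}
\ga<2c&\text{in negative curvature,}\\
\ga<c&\text{in higher rank.}
\end{cases}
\]
The first case comprises all Cartan--Hadamard manifolds of pinched negative curvature, with no assumption of symmetry, and all Damek--Ricci spaces. The second comprises the symmetric spaces of the noncompact type and rank at least two. These are the two extreme behaviours, for we prove that $\ga<2c$ is necessary for every $M$ in $\cM$. In particular $H^1_{\cH}(M)$ is never contained in $H^1_{\cR}(M)$ in this class, although this is the inclusion that holds in the doubling theory mentioned above.

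The proofs rest on two ideas. The first is that failure of analyticity produces an approximate eigenfunction with imaginary eigenvalue, and positivity then forces the heat flow to rotate its phase. The maximal operator sees a whole turn of this rotation, so it measures functions of the phase in the uniform norm. This is a quantitative version of the Perron--Frobenius argument for the cyclicity of the peripheral spectrum (see \cite[Chapter C-III]{N}). The second idea is that in negative curvature Brownian motion can be traced back along a geodesic, with an error of order $\sqrt t$ in time. This gives the \emph{backward heat inequality}
\[
\|f\|_1\le2\|\cH_tf\|_1+C\sqrt t\,\|\cL f\|_1 .
\]
In general one only has $t$ in place of $\sqrt t$. To read the elapsed time off the geodesic we use Gordin's martingale method \cite{G}. Related central limit theorems, in the presence of a group action, are in \cite{Le,K}.

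We do not prove a converse to Theorem~\ref{t: cotype}, nor do we find the exact range of inclusion for every manifold in $\cM$.

Section~\ref{s: prelim} collects estimates for the heat semigroup. Section~\ref{s: cotype} contains the first main result. Section~\ref{s: non} is devoted to noninclusions, and Section~\ref{s: neg} to inclusions in negative curvature.

The letter $C$ denotes a positive constant that may vary between occurrences, and $\opn{\cdot}$ is the operator norm on $L^1(M)$. We write $\langle f,g\rangle=\int_Mfg\wrt\mu$, where $\mu$ is the Riemannian measure.

\section{Preliminaries on the heat semigroup}\label{s: prelim}

From now on the Ricci curvature of $M$ is bounded from below. Then $\{\cH_t\}$ is a Markov semigroup, strongly continuous on $L^1(M)$. We denote its kernel by $h_t$, and the diffusion generated by $\Delta$ by $(X_t)$. For $c\ge0$ we norm the Banach space $H^1_{\cH,c}(M)$ by $\|\cH_*^cf\|_1$, which dominates $\|f\|_1$.

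\subsection{Known results}
The following statement gathers \cite[Propositions 3.1 and 2.7, Theorems 2.10 and 3.3]{MMVV}.

\begin{proposition}\label{p: known}
Let $M$ be in $\cM$ and $\ga>0$.
\begin{enumerate}
\item A function $f\in L^1(M)$ is in $\frh^1(M)$ if and only if $\cH_*^{\mathrm{loc}}f:=\sup_{0<t\le1}|\cH_tf|$ is integrable.
\item A function $f$ is in $\fX^\ga(M)$ if and only if $f$ and $\cL^{-\ga}f$ are in $\frh^1(M)$.
\item $H^1_{\cR}(M)=\fX^{1/2}(M)$, with equivalent norms.
\item $H^1_{\cH,c}(M)\subseteq\fX^\ga(M)$ whenever $\ga<c$.
\end{enumerate}
\end{proposition}

By the Li--Yau inequality \cite[Theorem 1.3]{LY}, there is $\nu>0$ such that all positive solutions of the heat equation on $M\times(0,\infty)$ satisfy
\begin{equation}\label{f: LY}
|\nabla\log u|^2-2\,\partial_t\log u\le2\nu(1+1/t).
\end{equation}
In particular,
\begin{equation}\label{f: mono}
t\mapsto t^\nu\e^{\nu t}h_t(x,y)\quad\text{is nondecreasing.}
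\end{equation}

\subsection{Regularity in time}
For $r>0$ and a positive integer $m$, to be specified each time, set
\[
\cJ_r=(\cI+r\cL)^{-1},\qquad \cA_r=\frac1r\int_0^r\cH_s\wrt s,\qquad \cV_r=(\cI-\cA_r)^m .
\]
A \emph{$T$-majorant} is a nonnegative $w\in L^1(M)$ such that $\cH_sw\le\e^{s/T}w$ for all $s>0$. If $g\ge0$ is integrable, then $\cJ_Tg$ is a $T$-majorant with the same integral as $g$.

The next proof uses the binomial argument behind the zero--two law \cite{OS}; see \cite{D} for similar estimates on groups.

\begin{lemma}\label{l: time}
The following hold, with constants independent of $t$, $r$, $T$, $w$ and $G$.
\begin{enumerate}
\item $\opn{\cL\cH_t}\le C\max\{t^{-1},t^{-1/2}\}$ for all $t>0$.
\item If $w$ is a $T$-majorant, $|G|\le w$, $1\le r\le T$ and $0<t\le T$, then
\[
|\cH_t\cV_rG|\le C\min\{1,r/\sqrt t\,\}^m\,w .
\]
\item If $c\ge0$, $m>2c+1$ and $T\ge1$, then
\[
\Big\|\sup_{t\ge T}t^c|\cH_t\cV_rG|\Big\|_1\le Cr^m\,T^{c+(1-m)/2}\,\|G\|_1\qquad\forall G\in L^1(M).
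\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h_t(\cdot,y)$ has integral $1$, \eqref{f: mono} gives $\opn{\cH_{t+s}-\cH_t}\le2[(1+s/t)^\nu\e^{\nu s}-1]$. Hence $\opn{\cL\cH_t}\le2\nu(1+1/t)$, which proves (i) for $t\le1$.

Fix a probability density $\kappa=\chi^2$, with $\chi\in C_c^\infty((1/2,1))$. If $U_1,\dots,U_k$ are independent with density $\kappa$, then $(\kappa^{*k})'/\kappa^{*k}$ is the conditional expectation of $k^{-1}\sum_i(\kappa'/\kappa)(U_i)$ given $\sum_iU_i$. The summands are centred and square integrable, so
\begin{equation}\label{f: kappa}
\|(\kappa^{*k})'\|_{L^1(\BR)}\le Ck^{-1/2}.
\end{equation}
For $0\le\vep\le1$ put $P_s=\e^{-\vep s}\cH_s$ and $A=\int\kappa(s)P_s\wrt s$. By \eqref{f: mono} there is $\theta\in(0,1)$, independent of $\vep$, such that $B=(P_1-\theta A)/(1-\theta)$ is a positive operator. If $t\ge1$ and $n=\lfloor t\rfloor$, then
\begin{equation}\label{f: binom}
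P_t=\sum_{k=0}^n\binom nk\theta^k(1-\theta)^{n-k}A^kB^{n-k}P_{t-n}.
\end{equation}
The mean of $(1+k)^{-1/2}$ with respect to these binomial weights is at most $Cn^{-1/2}$.

Take first $\vep=0$. Then $B$ is a contraction on $L^1(M)$ and $\cL B$ is bounded. Also $\opn{\cL A^k}\le Ck^{-1/2}$ for $k\ge1$, by \eqref{f: kappa}. Thus (i) follows from \eqref{f: binom}.

To prove (ii), take $\vep=1/T$, and let $\opn\cdot_w$ be the operator norm on the space of functions bounded by a multiple of $w$. As $P_sw$ is nonincreasing in $s$, we have $Aw\ge P_1w$, whence $Bw\le P_1w\le w$. So $P_s$ and $B$ are contractions for this norm. By \eqref{f: kappa}, $\opn{(\cI-P_s)A^k}_w\le C(1+s)(1+k)^{-1/2}$ for all $k\ge0$. Moreover $\opn{\cH_s-P_s}_w\le Cs/T$ for $s\le T$. Therefore
\[
\opn{(\cI-\cH_s)\cH_t}_w\le C(1+s)\,t^{-1/2}\qquad(0\le s\le T,\ 1\le t\le T).
\]
Averaging in $s$ and using the trivial bound as well, we get $\opn{(\cI-\cA_r)\cH_t}_w\le C\min\{1,r/\sqrt t\}$ for $0<t\le T$. Now replace $t$ by $t/m$ and take the $m$th power.

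Finally, $\cI-\cA_r=\cL\int_0^r(1-s/r)\cH_s\wrt s$. Hence (i) gives $\opn{\cL^j\cH_t\cV_r}\le Cr^mt^{-(m+j)/2}$ for $t\ge1$ and $j=0,1$. Part (iii) follows from the pointwise bound
\begin{equation}\label{f: tail}
\sup_{t\ge T}t^c|\cH_tF|\le T^c|\cH_TF|+\int_T^\infty\big(ct^{c-1}|\cH_tF|+t^c|\cL\cH_tF|\big)\wrt t. \qedhere
\end{equation}
\end{proof}

\section{Nonexistence of characterisations of the heat Hardy space}\label{s: cotype}

\subsection{Analyticity on $L^1$}
For real $\eta\ne0$ and $t>0$ we have
\[
\cI-\frac{\e^{i\eta t}}{i\eta}\cL\cH_t=(\cL-i\eta)\Big[\int_0^t\e^{i\eta s}\cH_s\wrt s-\frac{\e^{i\eta t}}{i\eta}\cH_t\Big].
\]
Let $t$ be a large multiple of $\max\{|\eta|^{-1},|\eta|^{-2}\}$. Then $\opn{\cL\cH_t}\le|\eta|/2$ by Lemma~\ref{l: time}~(i). So $\cL-i\eta$ is invertible on $L^1(M)$, and
\begin{equation}\label{f: Phi}
\Phi(\eta):=|\eta|\,\opn{(\cL-i\eta)^{-1}}\le C\max\{1,|\eta|^{-1}\}.
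\end{equation}
The function $\Phi$ is even. It is bounded if and only if the heat semigroup is bounded analytic on $L^1(M)$, that is, if and only if $\cL$ is sectorial of angle less than $\pi/2$ there \cite[Theorem II.4.6]{EN}.

\begin{proposition}\label{p: nonanalytic}
If $b>0$, then the heat semigroup is not bounded analytic on $L^1(M)$.
\end{proposition}

\begin{proof}
Suppose that $\cL$ is sectorial of angle $\omega<\pi/2$, and choose $\alpha>1$ with $\alpha\omega<\pi/2$. The function $\psi(z)=(1-\e^{-z^\alpha})/z$ decays like a power at $0$ and at $\infty$ in a slightly larger sector. Hence $\opn{\psi(r\cL)}\le C$ for all $r>0$ \cite[Chapter 2]{Haa}. This calculus is consistent with the spectral calculus on $L^2(M)$.

By \cite[Theorem I.4.2]{SY} there is a smooth function $\varrho$, bounded below by a positive multiple of the distance from a point $o$, with $|\nabla\varrho|+|\Delta\varrho|\le C$. Composing $\varrho/R$ with a cutoff, we obtain $g_R\in C_c^\infty(M)$ with $0\le g_R\le1$ and $\|\cL g_R\|_\infty\le C/R$. It is supported in $B(o,CR)$, and it equals $1$ on any given compact set once $R$ is large. By volume comparison, $\|g_R\|_2\le\e^{CR}$.

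Fix a nonnegative $f\in C_c(M)$ with integral $1$. For $R$ large,
\[
1=\langle\e^{-(r\cL)^\alpha}f,g_R\rangle+r\langle\psi(r\cL)f,\cL g_R\rangle\le\e^{CR-(rb)^\alpha}\|f\|_2+Cr/R .
\]
Taking $R=2Cr$ and letting $r\to\infty$ gives a contradiction.
\end{proof}

\subsection{The cotype of the heat Hardy space}
A Banach space has \emph{cotype} $q\in[2,\infty)$ if $(\sum_j\|x_j\|^q)^{1/q}\le C\,\BE\|\sum_j\epsilon_jx_j\|$ for all finite families $(x_j)$, where the $\epsilon_j$ are independent random signs. By the Maurey--Pisier theorem, a space has no finite cotype if and only if it contains the spaces $\ell^\infty_N$ uniformly \cite[Theorem 14.1]{DJT}.

\begin{theorem}\label{t: cotype}
Let $M$ be a complete manifold with Ricci curvature bounded from below. Suppose that its heat semigroup is not bounded analytic on $L^1(M)$, as is the case if $M$ has spectral gap. Then $H^1_{\cH}(M)$ has no finite cotype.
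\end{theorem}

\begin{proof}
Fix $\de\in(0,1)$ and an integer $m$ with $\de(m/2-1)\ge2$. Constants in this proof may depend on $\de$ and $m$. For arbitrarily large $N$ we shall find functions $F_1,\dots,F_N$ such that
\begin{equation}\label{f: goal}
\|\cH_*F_j\|_1\ge\frac12,\qquad\Big\|\cH_*\sum_j\epsilon_jF_j\Big\|_1\le CN^{6\de}\quad\text{whenever }|\epsilon_j|\le1 .
\end{equation}
This rules out cotype $q$ when $6\de<1/q$, and so proves the theorem.

\emph{Step 1: choice of a frequency.} Take $\eta_0>0$ with $\Phi(\eta_0)$ large. By \eqref{f: Phi}, the function $\Phi(\eta)\min\{1,\eta/\eta_0\}$ is bounded on $(0,\infty)$. Let $\xi$ be a point where it exceeds half its supremum, and put $K=\Phi(\xi)$. Then $K\ge\Phi(\eta_0)/2$, so $K$ is as large as we please, and $\Phi(\eta)\le2K\max\{1,\xi/|\eta|\}$ for all $\eta\neq0$.

Replacing $\cL$ by $\cL/\xi$ does not alter $\cH_*$, and we do so for the rest of the proof. With $p(\eta)=\min\{|\eta|,\eta^2\}$, we now have
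\[
\opn{(\cL-i)^{-1}}=K,\qquad\opn{(\cL-i\eta)^{-1}}\le2K/p(\eta).
\]
A Neumann series and the contractivity of $\cH_t$ show that $\opn{(\cL-z)^{-1}}\le4K/p(\eta)$ whenever $z=x+i\eta$, $\eta\ne0$ and $x\le p(\eta)/(4K)$.

By Lemma~\ref{l: time}~(i) the semigroup is analytic, though not boundedly so. Hence $\cL^{m+1}\cH_t$ is the Cauchy integral of $z^{m+1}\e^{-tz}(z-\cL)^{-1}$ over the boundary of a shifted sector. We move the contour to the curve $x=p(\eta)/(4K)$. To the left of this curve the resolvent is $O(|z|^{-2})$ as $z\to0$, so the origin contributes nothing. For $t\ge K$ we obtain
\begin{equation}\label{f: decay}
\opn{\cL^{m+1}\cH_t}\le CK\int_0^\infty\frac{\eta^{m+1}}{p(\eta)}\,\e^{-tp(\eta)/(4K)}\wrt\eta\le CK\,(K/t)^{m/2}.
\end{equation}

\emph{Step 2: rotation of the phase.} Choose $f$ in the domain of $\cL$ with $\|f\|_1=1$ such that $g=K(\cL-i)f$ satisfies $\|g\|_1\le2$. Then
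\begin{equation}\label{f: eigen}
\|\cH_tf-\e^{-it}f\|_1\le2t/K .
\end{equation}
Since $f=K^{-1}\int_0^\infty\e^{-s/K}\e^{is}\cH_s(f+g)\wrt s$, we also have $|f|\le w$, where $w=\cJ_K(|f|+|g|)$ is a $K$-majorant with $\|w\|_1\le3$.

Write $f=|f|\omega$ with $|\omega|=1$, and let $\Pi_t$ be the probability measure on $M\times M$ with density $h_t(x,y)|f(y)|$. By \eqref{f: eigen},
\[
\int|\omega(y)-\e^{-it}\omega(x)|^2\wrt\Pi_t(x,y)=2-2\operatorname{Re}\langle\e^{it}\cH_tf,\overline\omega\rangle\le4t/K .
\]
The functions $\cH_t|f|$ and $|f|$ have the same integral, and $\cH_t|f|\ge|\cH_tf|$. So \eqref{f: eigen} also gives $\big\|\cH_t|f|-|f|\big\|_1\le4t/K$. Consequently, for every Lipschitz function $\phi$ on the unit circle with $|\phi|\le1$,
\begin{equation}\label{f: rotation}
\big\|\cH_t\big(|f|\,\phi(\omega)\big)-|f|\,\phi(\e^{-it}\omega)\big\|_1\le2\operatorname{Lip}(\phi)\sqrt{t/K}+4t/K .
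\end{equation}

\emph{Step 3: the lower bound.} Let $N=\lfloor K^{1/5}\rfloor$. Choose functions $\phi_1,\dots,\phi_N$ on the circle, no two of which are nonzero at the same point, such that
\[
|\phi_j|\le1,\qquad\phi_j(-\zeta)=-\phi_j(\zeta),\qquad\operatorname{Lip}(\phi_j)\le CN,
\]
and $\phi_j=1$ on a closed arc of length $\pi/(2N)$. Put
\[
D=\tfrac12(\cI-\cH_\pi),\qquad F_j=D^m\big(|f|\,\phi_j(\omega)\big).
\]
Expand $D^m$, and use \eqref{f: rotation} and the oddness of $\phi_j$. This gives
\[
\big\|\cH_tF_j-|f|\,\phi_j(\e^{-it}\omega)\big\|_1\le CNK^{-1/2}\qquad(0<t\le2\pi).
\]
At every point of $M$, one of the times $t=l\pi/(2N)$, $1\le l\le4N$, satisfies $\phi_j(\e^{-it}\omega)=1$. Hence $\|\cH_*F_j\|_1\ge1-CN^2K^{-1/2}$, which is at least $1/2$ for $K$ large.

\emph{Step 4: the upper bound.} We have $\sum_j\epsilon_jF_j=D^mG$ with $|G|\le|f|\le w$. Let $T=K^{1+\de}$. Since $w$ is a $K$-majorant,
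\[
\sup_{t\le T}|\cH_tD^mG|\le\sup_{s\le T+m\pi}\cH_sw\le\e\sum_{0\le l\le(T+m\pi)/K}\cH_{lK}w .
\]
The right-hand side has integral at most $CK^\de$.

For $t\ge T$ we use $D=\frac12\cL\int_0^\pi\cH_s\wrt s$, together with \eqref{f: tail} and \eqref{f: decay}:
\[
\Big\|\sup_{t\ge T}|\cH_tD^mG|\Big\|_1\le1+CK\int_T^\infty(K/t)^{m/2}\wrt t\le1+CK^{2-\de(m/2-1)}\le C .
\]
As $K\le N^6$ for $K$ large, \eqref{f: goal} follows.
\end{proof}

\begin{corollary}\label{c: nogo}
Let $M$ be as in Theorem~\ref{t: cotype}. Let $\Omega$ be a measure space and $Y$ a Banach space of finite cotype. There is no linear map $\cT:H^1_{\cH}(M)\to L^1(\Omega;Y)$ such that
\[
\|\cH_*f\|_1\asymp\|f\|_1+\|\cT f\|_{L^1(\Omega;Y)}\qquad\forall f\in H^1_{\cH}(M).
\]
Moreover, $H^1_{\cH}(M)$ is not the domain of any closed operator from $L^1(M)$ to $L^1(\Omega;Y)$.
\end{corollary}

\begin{proof}
The space $L^1(M)\oplus L^1(\Omega;Y)$ has finite cotype \cite[Theorem 11.12]{DJT}, hence so do its subspaces. This proves the first claim. The second reduces to the first by the closed graph theorem.
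\end{proof}

Finite systems of singular integrals correspond to finite-dimensional $Y$. Vertical square functions correspond to $Y=L^2(\BR^+)$, and area integrals to $Y=L^2(M\times\BR^+)$, the region and the weight being absorbed in $\cT$. Their $L^q$ variants with $q<\infty$ are covered too. In particular, for $M$ in $\cM$, the space $H^1_{\cH}(M)$ is not even isomorphic to a subspace of $H^1_{\cR}(M)$ or of $H^1(\BR^n)$.

\section{Noninclusions}\label{s: non}

In this section $M$ is in $\cM$ and $\ga>0$. We fix integers $k>\ga$ and $m>2\ga+1$.

\subsection{A necessary condition}

\begin{lemma}\label{l: test}
Suppose that $c\geq0$ and $H^1_{\cH,c}(M)\subseteq\fX^\ga(M)$. Then there is $C$ such that, for all $N$, all $F_1,\dots,F_N$ in $H^1_{\cH,c}(M)$ and all $r_1,\dots,r_N>0$,
\[
\sum_{j=1}^Nr_j^\ga\,\|\cJ_{r_j}^kF_j\|_1\le C\sqrt N\max_{\epsilon_j=\pm1}\Big\|\cH_*^c\sum_j\epsilon_jF_j\Big\|_1 .
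\]
\end{lemma}

\begin{proof}
By the closed graph theorem, $\|\cU^{-\ga}F\|_1\le C\|\cH_*^cF\|_1$. Put $g_j=\cU^{-\ga}F_j$. The operators
\[
r^\ga\cJ_r^k\,\cU^\ga=(r\cL)^\ga(\cI+r\cL)^{-k}(\cI+\cL)^{-\ga}
\]
are bounded on $L^1(M)$ uniformly in $r$, because $\cL$ is sectorial \cite[Chapter 2]{Haa}. So the left-hand side is at most $C\sum_j\|g_j\|_1$. By the Cauchy--Schwarz and Khintchine inequalities, this is at most $C\sqrt N\,\BE\|\sum_j\epsilon_jg_j\|_1$.
\end{proof}

\subsection{Manifolds in the class $\cM$}

\begin{theorem}\label{t: necessary}
Let $M$ be in $\cM$, $c\in\BR$ and $\ga>0$. If $H^1_{\cH,c}(M)\subseteq\fX^\ga(M)$, then $\ga<2c$.
\end{theorem}

\begin{proof}
The spaces $H^1_{\cH,c}(M)$ decrease with $c$, so it suffices to disprove the inclusion for $c=\ga/2$.

There is a positive function $\phi$ with $\cL\phi=b\phi$ \cite[Theorem 2.1]{Su}. Applying \eqref{f: LY} to $\e^{-bt}\phi$ shows that $|\nabla\log\phi|$ is bounded, and $\Delta(-\log\phi)=b+|\nabla\log\phi|^2$. So a suitable multiple $u$ of $-\log\phi$ satisfies
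\[
|\nabla u|\le C,\qquad0<\theta\le\Delta u\le1
\]
for some constant $\theta$. For $s\ge1$ put $g_s=\e^{iu/s}$ and $\psi_s=(\cH_s-\cI)g_s$. Note that $\|\cL g_s\|_\infty\le C/s$.

By It\^o's formula, $u(X_s)-u(X_0)$ is the sum of a term in $[\theta s,s]$ and a term with second moment at most $Cs$. Hence there are $\theta_0>0$ and $s_0\ge1$ such that, for all $s\ge s_0$ and $x\in M$,
\[
\operatorname{Im}(\overline{g_s}\psi_s)(x)=\BE_x\sin\frac{u(X_s)-u(x)}s\ge\sin\theta-Cs^{-1/2}\ge\theta_0 .
\]
Let $\Lambda\ge1$. We have $\|\cA_{\Lambda s}\psi_s\|_\infty\le2/\Lambda$ and $\|(\cI-\cJ_{s/\Lambda})g_s\|_\infty\le C/\Lambda$. Therefore
\[
\|\psi_s-\cJ_{s/\Lambda}^k\cV_{\Lambda s}\psi_s\|_\infty\le C/\Lambda .
\]
Fix $\Lambda$ so that the right-hand side is at most $\theta_0/2$. Now let $w\ge0$ have integral $1$, and pair $\cJ_{s/\Lambda}^k\cV_{\Lambda s}(w\overline{g_s})$ with $\psi_s$. Since the operators are symmetric and $|\psi_s|\le2$, we find
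\begin{equation}\label{f: lower}
\|\cJ_{s/\Lambda}^k\cV_{\Lambda s}(w\overline{g_s})\|_1\ge\theta_0/4\qquad\forall s\ge s_0 .
\end{equation}

Given $N$, put $s_j=2^js_0$ for $1\le j\le N$. Let $T\ge\Lambda s_N$, let $w$ be a $T$-majorant with integral $1$, and define
\[
F_j=s_j^{-\ga}\,\cV_{\Lambda s_j}(w\overline{g_{s_j}}).
\]
Let $F=\sum_j\epsilon_jF_j$ with $|\epsilon_j|\le1$. For $t\le T$, Lemma~\ref{l: time}~(ii) gives
\[
\langle t\rangle^{\ga/2}|\cH_tF|\le Cw\sum_j\langle t\rangle^{\ga/2}s_j^{-\ga}\min\{1,s_j/\sqrt t\,\}^m\le Cw,
\]
with $C$ independent of $N$ and $T$. By Lemma~\ref{l: time}~(iii), the supremum over $t\ge T$ has integral at most $1$ if $T$ is large enough in terms of $N$. Thus $\|\cH_*^{\ga/2}F\|_1\le C$.

If the inclusion held, Lemma~\ref{l: test} with $r_j=s_j/\Lambda$ and \eqref{f: lower} would give $N\le C\sqrt N$ for all $N$, which is absurd.
\end{proof}

By Proposition~\ref{p: known}~(iii), the case $\ga=1/2$ reads as follows.

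\begin{corollary}\label{c: riesz}
For every $M$ in $\cM$ and every $c\le1/4$, the Riesz transform does not map $H^1_{\cH,c}(M)$ into $L^1$. In particular, $H^1_{\cH}(M)\not\subseteq H^1_{\cR}(M)$.
\end{corollary}

\subsection{Symmetric spaces of higher rank}
In higher rank, small positive numbers are approximate eigenvalues of $\cL$ on $L^1(M)$. The approximate eigenfunctions below are of the kind used to compute the $L^p$ spectrum (cf.\ \cite{T}).

\begin{theorem}\label{t: higher}
Let $M$ be a symmetric space of the noncompact type and rank at least two. Let $c\in\BR$ and $\ga>0$. Then $H^1_{\cH,c}(M)\subseteq\fX^\ga(M)$ if and only if $\ga<c$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p: known}~(iv), we only have to disprove the inclusion for $c=\ga$.

Use horospherical coordinates $(n,H)\in\mathsf N\times\mathfrak a$, coming from an Iwasawa decomposition, and identify $\mathfrak a$ with its dual. If $\rho$ is the half-sum of the positive roots, counted with multiplicity, then
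\[
\mathrm d\mu=\e^{-2\rho(H)}\wrt n\wrt H,\qquad\Delta=\Delta_{\mathfrak a}-2\partial_\rho+\sum_{\alpha>0}\e^{2\alpha(H)}\Delta_\alpha,
\]
where the $\Delta_\alpha$ are differential operators on $\mathsf N$. For nonzero nonnegative test functions $\chi$ and $q$, let $w$ be the multiple of
\[
\chi(n)\,q\big((H-H_0)/R\big)\,\e^{2\rho(H)}
\]
that has integral $1$. Put $\la_j=2^{-j}$ for $1\le j\le N$. Since $\dim\mathfrak a\ge2$, there are $\xi_j\perp\rho$ with $|\xi_j|^2=\la_j$. Set $G_j=w\,\e^{i\xi_j(H)}$.

Conjugation by $\e^{2\rho}$ turns $\Delta_{\mathfrak a}-2\partial_\rho$ into $\Delta_{\mathfrak a}+2\partial_\rho$. So, given $\vep>0$, we can take $R$ large and then $H_0$ far inside the negative chamber, in such a way that
\[
\|(\cL-\la_j)G_j\|_1\le\vep\qquad(1\le j\le N).
\]
Write $\cV_1=\int_{[0,m]}\cH_s\wrt\varsigma(s)$, with $\varsigma$ a finite signed measure. The numbers $v_j=\int\e^{-s\la_j}\wrt\varsigma(s)$ are positive. Define $F_j=\la_j^\ga v_j^{-1}\cV_1G_j$.

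Duhamel's formula gives, for $t\le T$,
\[
|\cH_tF_j-\la_j^\ga\e^{-t\la_j}G_j|\le C_N\int_0^{T+m}\cH_s|(\cL-\la_j)G_j|\wrt s .
\]
Moreover $|G_j|=w$, and $\sum_j\langle t\rangle^\ga\la_j^\ga\e^{-t\la_j}\le C$. Choose first $T$ large, using Lemma~\ref{l: time}~(iii), and then $\vep$ small. We obtain $\|\cH_*^\ga\sum_j\epsilon_jF_j\|_1\le C$ whenever $|\epsilon_j|\le1$, with $C$ independent of $N$.

On the other hand, for $r_j=1/\la_j$ we have $\|r_j^\ga\cJ_{r_j}^kF_j-2^{-k}G_j\|_1\le C_N\vep$. If the inclusion held, Lemma~\ref{l: test} would again give $N\le C\sqrt N$.
\end{proof}

\section{Inclusions in negative curvature}\label{s: neg}

\subsection{The class $\cN$}

\begin{definition}
A manifold $M$ in $\cM$ belongs to the class $\cN$ if there are a function $\beta\in C^2(M)$ with $|\nabla\beta|=1$ and constants $0<a\le a'$ such that
\[
a|v|^2\le\operatorname{Hess}\beta(v,v)\le a'|v|^2\qquad\forall v\perp\nabla\beta .
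\]
\end{definition}

Every Cartan--Hadamard manifold of pinched negative curvature is in $\cN$: take for $\beta$ a Busemann function \cite{HI}. So is every Damek--Ricci space. There $-\beta$ is the logarithm of the dilation coordinate, and the eigenvalues of $\operatorname{Hess}\beta$ on the level sets belong to $\{1/2,1\}$.

Let $M$ be in $\cN$. Then $\beta$ is convex, and $\Delta\beta$ lies between two positive constants. For $k\in\BZ$ put $\Sigma_k=\{\beta=k\}$, and let $\Sigma=\bigcup_k\Sigma_k$. Let $p_k:M\to\Sigma_k$ be the projection along the flow lines of $\nabla\beta$.

The flow of $-\nabla\beta$ for a time $s\geq0$ preserves $\nabla\beta$ and contracts the vectors orthogonal to it by a factor at most $\e^{-as}$. Hence
\begin{align}
d(p_ky,p_ky')&\le d(y,y')&&\text{if }\beta(y)=\beta(y')\ge k,\label{f: G1}\\
d(p_ky,p_ky')&\le\de\,\e^{-a(\beta(y)-\de-k)}&&\text{if }d(y,y')\le\de\le\beta(y)-k .\label{f: G2}
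\end{align}
For \eqref{f: G2}, apply $p_k$ to a minimising geodesic from $y$ to $y'$.

\subsection{Brownian motion at successive levels}
Start $X$ at $x$ and put $k_0=\lceil\beta(x)\rceil$. \emph{All the estimates below are uniform in $x$.} By It\^o's formula,
\begin{equation}\label{f: ito}
\beta(X_t)=\beta(x)+\sqrt2\,B_t+\int_0^t\Delta\beta(X_s)\wrt s,
\end{equation}
where $B$ is a standard real Brownian motion. For $k\ge k_0$, let $\si_k$ be the hitting time of $\Sigma_k$, let $Y_k=X_{\si_k}$, and let $\cF_k$ be the $\si$-algebra of events up to time $\si_k$. Set
\[
\Theta_k=1+\si_{k+1}-\si_k+\sup_{\si_k\le s\le\si_{k+1}}d(Y_k,X_s).
\]
By \eqref{f: ito}, $\si_{k_0}$ and $\si_{k+1}-\si_k$ have uniformly exponential tails. The lower Ricci bound implies that $\sup_{s\le1}d(X_0,X_s)$ has bounded moments of every order (by radial comparison; see \cite[Chapter 3]{Hs}). Hence the $\Theta_k$ also have bounded moments of every order.

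We have $d(p_jY_{j+1},Y_j)\le\Theta_j$. So, for $k\le j$, the distance $d(p_kY_{j+1},p_kY_j)$ is at most $\Theta_j$ by \eqref{f: G1}. By \eqref{f: G2} it is at most $\Theta_j\e^{-a(j-k)/2}$ when $\Theta_j\le(j-k)/2$. Its $L^q$ norm is therefore at most $C_q(1+j-k)^{-3}$, for each $q<\infty$. It follows that
\[
Z_k=\lim_{j\to\infty}p_kY_j,\qquad D_k=\sum_{j\ge k}d(p_kY_{j+1},p_kY_j)
\]
exist almost surely, and that
\begin{equation}\label{f: track}
\|D_k\|_{L^q}\le C_q,\qquad\|d(Z_k,p_kY_j)\|_{L^q}\le C_q(1+j-k)^{-2}.
\end{equation}
Note that $Z_k$ and all the points $p_kY_j$, $j\geq k$, lie within distance $D_k$ of $Y_k$.

For a bounded Borel function $v$ on $\Sigma$ and $y\in\Sigma_k$, put $Qv(y)=\BE_yv(Y_{k+1})$. The same formula defines a harmonic function on $\{\beta<k+1\}$. By convexity, a minimising geodesic between two points of $\Sigma_k$ stays in $\{\beta\le k\}$. So the Cheng--Yau gradient estimate \cite{CY} gives, for $y,y'\in\Sigma_k$,
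\begin{equation}\label{f: harnack}
Q|v|(y')\le\e^{Cd(y,y')}\,Q|v|(y),\qquad|Qv(y')-Qv(y)|\le C\|v\|_\infty\,d(y,y').
\end{equation}

\begin{lemma}\label{l: osc}
There is a sequence $\vartheta(N)\to0$ with the following property. Suppose that $|v|\le1$ and that $v=Qv$ on $\Sigma_k$ for $k_0\le k<k_0+N$. Put
\[
O_k=\sup\{|v(y)-v(Y_k)|:y\in\Sigma_k,\ d(y,Y_k)\le D_k+1\}.
\]
Then $N^{-1}\sum_{k_0\le k<k_0+N}\BE_xO_k\le\vartheta(N)$.
\end{lemma}

\begin{proof}
Let $D\ge1$. On the event $D_k\le D$, the first inequality in \eqref{f: harnack} yields
\[
O_k\le\e^{CD}\,\BE_x\big[\,|v(Y_{k+1})-v(Y_k)|\ \big|\ \cF_k\big].
\]
The sequence $v(Y_k)$, $k_0\le k\le k_0+N$, is a martingale bounded by $1$. So the second moments of its increments add up to at most $1$. The event $D_k>D$ has probability at most $C/D$. Hence we may take $\vartheta(N)=\inf_{D\geq1}(\e^{CD}N^{-1/2}+C/D)$.
\end{proof}

\subsection{Recovering the starting level}
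On a Damek--Ricci space $\Delta\beta$ is constant, so \eqref{f: ito} determines $\beta(x)$ from $X_t$ up to an error of order $\sqrt t$. In variable curvature the speed depends on the path, and the next lemma provides a substitute. Denote by $\|\tau\|_{\mathrm{Lip}}$ the sum of $\|\tau\|_\infty$ and the supremum of the Lipschitz constants of $\tau$ on the sets $(\Sigma_k,d)$.

\begin{lemma}\label{l: clock}
There is a real function $\tau$ on $\Sigma$ such that $\|\tau\|_{\mathrm{Lip}}<\infty$ and
\[
\BE_x\max_{k_0\le k\le k_0+n}\Big|\si_k-\si_{k_0}-\sum_{k_0\le i<k}\tau(Z_i)\Big|^2\le Cn\qquad\forall n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $U\tau(y)=\BE_y\tau(Z_k)$ for $y\in\Sigma_k$. We claim that every bounded real Borel function $h$ on $\Sigma$ can be written as
\begin{equation}\label{f: cobound}
h=U\tau+(\cI-Q)v,\qquad\|\tau\|_{\mathrm{Lip}}+\|v\|_\infty\le C\|h\|_\infty .
\end{equation}
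By iteration, it suffices to achieve this, for $\|h\|_\infty\le1$, up to an error of uniform norm at most $1/2$.

Let $\tau=R^{-1}\sum_{i=1}^RQ^ih$. Then $\|\tau\|_{\mathrm{Lip}}\le C$ by \eqref{f: harnack}, and $\|Q\tau-\tau\|_\infty\le2/R$. Put
\[
h'=\frac1N\sum_{i=0}^{N-1}Q^i(\tau-U\tau).
\]
Both $h-\tau$ and $\tau-U\tau-h'$ have the form $(\cI-Q)v$ with $\|v\|_\infty\le R+2N$. It remains to make $h'$ small. For $x\in\Sigma_{k_0}$, the Markov property gives
\[
h'(x)=\frac1N\sum_{k_0\le k<k_0+N}\BE_x[\tau(Y_k)-\tau(Z_k)].
\]
The function equal to $Q^{k_0+N-k}\tau$ on $\Sigma_k$, $k_0\le k\le k_0+N$, differs from $\tau$ by at most $2N/R$, and Lemma~\ref{l: osc} applies to it. So $|h'|\le\vartheta(N)+4N/R$. This is at most $1/2$ if $N$ and then $R$ are chosen large, and the claim follows.

Apply \eqref{f: cobound} to the function defined by $h(y)=\BE_y\si_{k+1}$ for $y\in\Sigma_k$. The quantity to be estimated is the sum over $k_0\le i<k$ of
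\[
[\si_{i+1}-\si_i-h(Y_i)]+[v(Y_{i+1})-Qv(Y_i)]+[v(Y_i)-v(Y_{i+1})]-[\tau(Z_i)-U\tau(Y_i)].
\]
The first two brackets are martingale differences with bounded variances, and the third telescopes. The fourth equals $\sum_{l\ge0}\de_{i,l}$, where
\[
\de_{i,l}=\BE_x[\tau(Z_i)\mid\cF_{i+l+1}]-\BE_x[\tau(Z_i)\mid\cF_{i+l}].
\]
Since $p_iY_{i+l}$ is $\cF_{i+l}$-measurable, \eqref{f: track} gives
\[
\|\de_{i,l}\|_{L^2}\le\|\tau(Z_i)-\tau(p_iY_{i+l})\|_{L^2}\le C(1+l)^{-2}.
\]
For each $l$, the $\de_{i,l}$ are martingale differences in $i$. We conclude by applying Doob's inequality and summing over $l$.
\end{proof}

\begin{lemma}\label{l: level}
For every $\vep>0$ there is $K\geq1$ such that, for all large $t$, there is a Borel function $\ell_t:M\to\BZ$ with the following property. For every starting point $x$, with probability at least $1-\vep$,
\begin{enumerate}
\item $k_0\le\ell_t(X_t)\le k_0+K\sqrt t$;
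\item $d(p_kX_t,Y_k)\le D_k+1$ whenever $k_0\le k\le k_0+t^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the integer part of $\max_{s\le t}\beta(X_s)$. For a suitable $C_0$, the following hold with probability tending to $1$ as $t\to\infty$:
\begin{gather*}
\si_{k_0}\le\sqrt t,\qquad t/C_0\le J-k_0\le C_0t,\\
\Theta_j\le t^{1/4}\quad\text{and}\quad\sum_{k_0\le i\le j}d(Z_i,p_iY_j)\le t^{1/4}\qquad\text{for }k_0\le j\le k_0+C_0t .
\end{gather*}
The first line follows from \eqref{f: ito}. The second follows from a union bound, since the variables involved have bounded eighth moments; see \eqref{f: track}.

On this event $\si_J\le t<\si_{J+1}$, so $t-\si_J\le t^{1/4}$ and $d(X_t,Y_J)\le t^{1/4}$. By \eqref{f: G2},
\begin{equation}\label{f: last}
d(p_iX_t,p_iY_J)\le t^{1/4}\,\e^{-a(J-t^{1/4}-i)}\qquad\forall i\le J-t^{1/4}.
\end{equation}
This implies (ii) for $t$ large.

For $y\in M$ and integers $k\le\beta(y)$, put
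\[
S_k(y)=\sum_{k\le i<\lfloor\beta(y)\rfloor}\tau(p_iy).
\]
Since $\|\tau\|_{\mathrm{Lip}}<\infty$, the preceding estimates show that $S_k(X_t)$ differs from $\sum_{k\le i<J}\tau(Z_i)$ by at most $Ct^{1/4}$, for all $k_0\le k\le\beta(X_t)$. By Lemma~\ref{l: clock} and Chebyshev's inequality, there is $K_1\ge1$ such that, outside a further event of probability at most $\vep/2$,
\begin{equation}\label{f: S}
|S_k(X_t)-(t-\si_k)|\le K_1\sqrt t\qquad(k_0\le k\le\beta(X_t)).
\end{equation}
Let $\ell_t(y)$ be the largest integer $k\le\beta(y)$ with $S_k(y)\ge t-2K_1\sqrt t$, or $0$ if there is none. By \eqref{f: S}, the choice $k=k_0$ is admissible for $y=X_t$, so $\ell_t(X_t)\ge k_0$. By \eqref{f: S} again, the level $\ell_t(X_t)$ is reached by time $3K_1\sqrt t$. Finally, by \eqref{f: ito}, the levels reached by that time are at most $k_0+CK_1\sqrt t$, with probability tending to $1$. This proves (i).
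\end{proof}

\subsection{The backward heat inequality}

\begin{theorem}\label{t: backward}
Let $M$ be in $\cN$. There is $C$ such that, for all $t>0$ and all $f$ in the domain of $\cL$ on $L^1(M)$,
\[
\|f\|_1\le2\|\cH_tf\|_1+C\sqrt t\,\|\cL f\|_1 .
\]
\end{theorem}

\begin{proof}
Since $\|f-\cH_tf\|_1\le t\|\cL f\|_1$, we may assume that $t$ is large. Let $\vep\in(0,1)$, take $K$ and $\ell_t$ from Lemma~\ref{l: level}, and put
\[
N=\lceil K\sqrt t/\vep\rceil,\qquad R=N/\vep .
\]
For $t$ large, $N\le t^{2/3}$. Given $g\in C_c^\infty(M)$ with $|g|\le1$, set
\[
g_0=\cA_Rg,\qquad g_1(y)=\frac1N\sum_{i=0}^{N-1}g_0\big(p_{\ell_t(y)+i}\,y\big).
\]
Then $|g_0|\le1$, $|g_1|\le1$ and $\|\cL g_0\|_\infty\le2/R$. We claim that
\begin{equation}\label{f: rewind}
\|\cH_tg_1-g_0\|_\infty\le C\vep+\vartheta(N),
\end{equation}
with $C$ independent of $\vep$ and $t$.

Fix $x$, and define $v=Q^{k_0+N-k}g_0$ on $\Sigma_k$ for $k_0\le k\le k_0+N$. Each level is crossed in bounded expected time. So Dynkin's formula gives $|v-g_0|\le CN/R=C\vep$ on these levels. For the same values of $k$ it also gives
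\[
|\BE_xv(Y_k)-g_0(x)|=|\BE_xg_0(Y_{k_0+N})-g_0(x)|\le C\vep .
\]
Consider the event in Lemma~\ref{l: level}. By (i), $g_1(X_t)$ differs by at most $2\vep$ from the mean of $g_0(p_kX_t)$ over $k_0\le k<k_0+N$. By (ii), for these $k$,
\[
|g_0(p_kX_t)-v(Y_k)|\le C\vep+O_k .
\]
The complementary event contributes at most $2\vep$ to the expectation. Thus \eqref{f: rewind} follows from Lemma~\ref{l: osc}.

Fix $\vep$ so small that the right-hand side of \eqref{f: rewind} is at most $1/2$ for $t$ large. From
\[
\langle f,g\rangle=\langle f-\cA_Rf,g\rangle+\langle f,g_0-\cH_tg_1\rangle+\langle\cH_tf,g_1\rangle
\]
we get $|\langle f,g\rangle|\le R\|\cL f\|_1+\frac12\|f\|_1+\|\cH_tf\|_1$. Since $R\le C\sqrt t$, it only remains to take the supremum over $g$.
\end{proof}

\subsection{The sharp inclusion}

\begin{theorem}\label{t: sharp}
Let $M$ be in $\cN$; for instance, let $M$ be a Cartan--Hadamard manifold of pinched negative curvature or a Damek--Ricci space. Let $c\in\BR$ and $\ga>0$. Then $H^1_{\cH,c}(M)\subseteq\fX^\ga(M)$ if and only if $\ga<2c$.
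\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{t: necessary}. Suppose that $0<\ga<2c$ and $\|\cH_*^cf\|_1\le1$. Then $\|\cH_tf\|_1\le t^{-c}$ for all $t>0$. Fix an integer $k>2c+1$. We first show that
\begin{equation}\label{f: resolvent}
\|\cJ_r^kf\|_1\le Cr^{-2c}\qquad\forall r>0 .
\end{equation}
Apply Theorem~\ref{t: backward} to $\cJ_r^kf$ with $t=(\eta r)^2$, where $\eta>0$. Since $r\cL\cJ_r=\cI-\cJ_r$, we obtain
\[
\|\cJ_r^kf\|_1\le2(\eta r)^{-2c}+C\eta\,\|\cJ_r^{k-1}f\|_1 .
\]
The derivative of $s\cJ_s$ with respect to $s$ is $\cJ_s^2$. Hence
\[
\cJ_r^{k-1}f=(k-1)\,r^{1-k}\int_0^rs^{k-2}\cJ_s^kf\wrt s .
\]
Therefore the finite quantity $E(R)=\sup_{r\le R}r^{2c}\|\cJ_r^kf\|_1$ satisfies
\[
E(R)\le2\eta^{-2c}+C\eta\,\frac{k-1}{k-1-2c}\,E(R).
\]
For $\eta$ small the last term can be absorbed, uniformly in $R$. This proves \eqref{f: resolvent}.

Now $\cL^{-\ga}f$ is a constant multiple of $\int_0^\infty r^{\ga-1}\cJ_r^{k+1}f\wrt r$, and this integral converges in $L^1(M)$ by \eqref{f: resolvent}. For all $r>0$, positivity gives $\cH_*^{\mathrm{loc}}\cJ_r^{k+1}f\le\cJ_r^{k+1}\cH_*^{\mathrm{loc}}f$. For $r\ge1$, the function $\cJ_r|\cJ_r^kf|$ is an $r$-majorant, so $\cH_*^{\mathrm{loc}}\cJ_r^{k+1}f\le\e\,\cJ_r|\cJ_r^kf|$. Thus
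\[
\|\cH_*^{\mathrm{loc}}\cL^{-\ga}f\|_1\le C\int_0^1r^{\ga-1}\wrt r+C\int_1^\infty r^{\ga-1-2c}\wrt r<\infty .
\]
By Proposition~\ref{p: known}~(i), both $f$ and $\cL^{-\ga}f$ are in $\frh^1(M)$. By Proposition~\ref{p: known}~(ii), $f$ is in $\fX^\ga(M)$.
\end{proof}

Thus the first inclusion in \eqref{f: known} is not sharp on any Damek--Ricci space, although by Theorem~\ref{t: higher} it cannot be improved in the class $\cM$ as a whole. Taking $\ga=1/2$, we obtain the exact weight needed to control the Riesz transform by the heat maximal function.

\begin{corollary}
The Riesz transform is bounded from $H^1_{\cH,c}(M)$ to $L^1$
\begin{enumerate}
\item if and only if $c>1/4$, when $M$ is in $\cN$;
\item if and only if $c>1/2$, when $M$ is a symmetric space of the noncompact type and rank at least two.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{HLMMY}

\bibitem[A]{A} J.-Ph. Anker, Sharp estimates for some functions of the Laplacian on noncompact symmetric spaces, \textit{Duke Math. J.} \textbf{65} (1992), 257--297.

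\bibitem[CM]{CM} D. Celotto and S. Meda, On the analogue of the Fefferman--Stein theorem on graphs with the Cheeger property, \textit{Ann. Mat. Pura Appl.} \textbf{197} (2018), 1637--1677.

\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem[CLY]{CLY} P. Chen, J. Li and L. Yan, Poisson area and non-tangential maximal functions on manifolds with ends and applications, arXiv:2611.04177.

\bibitem[CY]{CY} S. Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \textit{Comm. Pure Appl. Math.} \textbf{28} (1975), 333--354.

\bibitem[DJT]{DJT} J. Diestel, H. Jarchow and A. Tonge, \textit{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem[D]{D} N. Dungey, Time regularity for random walks on locally compact groups, \textit{Probab. Theory Related Fields} \textbf{137} (2007), 429--442.

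\bibitem[EN]{EN} K.-J. Engel and R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, \textit{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem[G]{G} M. I. Gordin, The central limit theorem for stationary processes, \textit{Dokl. Akad. Nauk SSSR} \textbf{188} (1969), 739--741.

\bibitem[Haa]{Haa} M. Haase, \textit{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem[HI]{HI} E. Heintze and H.-C. Im Hof, Geometry of horospheres, \textit{J. Differential Geom.} \textbf{12} (1977), 481--491.

\bibitem[HLMMY]{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, \textit{Mem. Amer. Math. Soc.} \textbf{214} (2011), no.~1007.

\bibitem[Hs]{Hs} E. P. Hsu, \textit{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

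\bibitem[K]{K} J. Kim, Central limit theorem of Brownian motions in pinched negative curvature, arXiv:2008.04602.

\bibitem[Le]{Le} F. Ledrappier, Central limit theorem in negative curvature, \textit{Ann. Probab.} \textbf{23} (1995), 1219--1233.

\bibitem[LY]{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \textit{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem[MaMV]{MaMV} A. Martini, S. Meda and M. Vallarino, A family of Hardy type spaces on nondoubling manifolds, \textit{Ann. Mat. Pura Appl.} \textbf{199} (2020), 2061--2085.

\bibitem[MMVV]{MMVV} A. Martini, S. Meda, M. Vallarino and G. Veronelli, Inclusions and noninclusions of Hardy type spaces on certain nondoubling manifolds, arXiv:2207.02532.

\bibitem[N]{N} R. Nagel (ed.), \textit{One-parameter Semigroups of Positive Operators}, Lecture Notes in Mathematics, vol.~1184, Springer, 1986.

\bibitem[OS]{OS} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \textit{Ann. Math. Statist.} \textbf{41} (1970), 1631--1639.

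\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \textit{Lectures on Differential Geometry}, International Press, 1994.

\bibitem[SoY]{SoY} L. Song and L. Yan, Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type, \textit{J. Evol. Equ.} \textbf{18} (2018), 221--243.

\bibitem[Su]{Su} D. Sullivan, Related aspects of positivity in Riemannian geometry, \textit{J. Differential Geom.} \textbf{25} (1987), 327--351.

\bibitem[T]{T} M. E. Taylor, $L^p$-estimates on functions of the Laplace operator, \textit{Duke Math. J.} \textbf{58} (1989), 773--793.

\end{thebibliography}
\end{document}
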